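\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\title{Undecidability of conjugacy for automorphisms of generalized Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theointro}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathcal C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\BS}{BS}

\begin{document}

\maketitle

\begin{abstract}
We prove that the conjugacy problem in $\Out(G)$ is unsolvable for some explicit generalized Baumslag-Solitar (GBS) groups $G$, even among elements of order $6$. The twisted conjugacy problem is unsolvable in the same groups, and another GBS group has a finitely presented automorphism group with unsolvable conjugacy problem. Next we determine the GBS groups in which every automorphism has a finitely generated fixed subgroup, which answers a question of Jones and Logan. Finally we show that all extensions of GBS groups by a given finite group have solvable conjugacy problem if and only if every element of that finite group has prime power order.
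\end{abstract}

\section*{Introduction}

The Baumslag-Solitar group
\[
 \BS(p,q)=\langle a,t \mid ta^pt^{-1}=a^q\rangle
\]
of \cite{BS} splits as a graph of infinite cyclic groups with one vertex and one loop. When an arbitrary finite graph is allowed, the fundamental group is called a \emph{generalized Baumslag-Solitar} (GBS) group. This paper is about the classification of the automorphisms of a GBS group $G$ up to conjugacy.

\bigskip

With three elementary exceptions, the splittings of $G$ as a graph of infinite cyclic groups form a single deformation space \cite{For02,For03}. It plays for $\Out(G)$ the role that outer space plays for $\Out(F_N)$, and this analogy has guided the search for algorithms. Papin \cite{Papin} showed that, given a train track representative, one can decide whether an automorphism of a non-solvable GBS group is pseudo-atoroidal and, if so, whether it is fully irreducible. The general classification question is the \emph{conjugacy problem}: given two automorphisms by the images of the generators, decide whether they are conjugate in $\Out(G)$.

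For free groups this question has driven a large part of the theory. Solutions have been given for irreducible automorphisms \cite{Sela}, Dehn twists \cite{CL}, unipotent polynomially growing automorphisms \cite{FH} and rank $3$ \cite{DFMT}; see \cite{AGHW} for a recent account. Finite order is the easiest case: $\Out(F_N)$ has only finitely many conjugacy classes of finite order elements \cite{Culler}, so it is enough to search for a conjugator into a finite list of representatives.

For GBS groups we show that the problem is unsolvable, already in this case. For $r\geq 0$ let
\[
 G_r=\langle a,s,t,x_1,\dots,x_r \mid sas^{-1}=a^2,\ tat^{-1}=a^3,\ x_iax_i^{-1}=a \ \ (1\leq i\leq r)\rangle .
\]
This is the amalgam of $\BS(1,2)$, $\BS(1,3)$ and $\Z\times F_r$ along $\langle a\rangle$.

\begin{theointro}\label{theo:out}
For every sufficiently large $r$, there is no algorithm which takes two automorphisms of $G_r$ of order $6$ and decides whether their outer classes are conjugate in $\Out(G_r)$.
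\end{theointro}

The same holds for conjugacy in $\Aut(G_r)$. With a different GBS group we can make the automorphism group finitely presented.

\begin{theointro}\label{theo:aut}
There is a GBS group $H$ such that $\Aut(H)$ is finitely presented, has solvable word problem, and has unsolvable conjugacy problem.
\end{theointro}

\paragraph{Twisted conjugacy and finite extensions.}

Two elements $u,w\in G$ are \emph{twisted conjugate} for $\phi\in\Aut(G)$ if $w=zu\phi(z)^{-1}$ for some $z\in G$. This relation is decidable in free groups \cite{BMMV}, in $\BS(1,n)$ \cite{MRV} and in $\BS(n,n)$ \cite{Crowe}. Ordinary conjugacy is decidable in every GBS group \cite{Lockhart,Beeker}, and even in logarithmic space \cite{Weiss}. When $\phi$ has finite order, twisted conjugacy is conjugacy in a finite extension of $G$. We determine exactly which finite groups can make it undecidable. We count $1$ as a prime power.

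\begin{theointro}\label{theo:extensions}
Let $Q$ be a finite group. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
 \item every group $E$ with a normal GBS subgroup $G$ such that $E/G\simeq Q$ has solvable conjugacy problem;
 \item every element of $Q$ has prime power order.
\end{enumerate}
The twisted conjugacy problem is solvable for every automorphism of prime power order of a GBS group. For $r$ large, it is unsolvable for some automorphism of $G_r$ of order $6$.
\end{theointro}

For finitely presented groups in general, Collins and Miller \cite{CM} showed that solvability of the conjugacy problem can be lost in a finite extension. See \cite{BMV} for the consequence on twisted conjugacy.

The mechanism is the following. Conjugating a power $a^x$ of a vertex generator across an edge multiplies $x$ by a rational number, subject to a divisibility condition. The exponents of the primes in $x$ thus behave like counters which can be increased and decreased, but not tested for zero. This link between conjugacy and commutative rewriting goes back to Anshel \cite{Anshel}. In the presence of an automorphism of order $n$, the divisibility conditions become congruences with possibly non-zero remainder. These can test for zero the exponent of any prime dividing $n$. With two tested counters one can run a Minsky machine, using the classical coding of counters by exponents \cite{Minsky,Conway}. With one tested counter, reachability is still decidable \cite{Reinhardt,Bonnet}.

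To obtain Theorem \ref{theo:out}, the computation must be detected by an outer class, in a group which does not depend on the input. We mark the initial configuration by two extra loops, which can slide along the computation. Once the automorphism is forgotten, the loops $s$ and $t$ absorb both the machine and the mark, and only $G_r$ remains.

\paragraph{Fixed subgroups.}

The invariant which separates our automorphisms is a Betti number of their fixed subgroups. Fixed subgroups of automorphisms of $F_N$ are finitely generated \cite{Gersten,Cooper}. This fails in GBS groups, as an example in \cite{Papin} shows. Jones and Logan \cite{JL} characterized finite generation for automorphisms which preserve a tree with no label $\pm1$, and treated all automorphisms when the graph is a tree. They asked whether their characterization holds in general. We prove that it does. Here $\beta(G)$ is the first Betti number of the graph and $\Delta:G\to\Q^*$ is the modulus.

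\begin{theointro}\label{theo:fix}
Let $G$ be a non-elementary GBS group. Then $\Fix(\phi)$ is finitely generated for every $\phi\in\Aut(G)$ if and only if one of the following holds:
\begin{itemize}
 \item $\beta(G)=0$;
 \item $\beta(G)=1$ and $\Delta(G)$ is not generated by an integer other than $-1$.
\end{itemize}
\end{theointro}

The proof adapts the argument of Cooper \cite{Cooper} and needs no train track representative.

\bigskip

Our results leave open the conjugacy problem for fully irreducible automorphisms. We also do not determine whether $\Out(G_r)$ is finitely generated, or whether the order $6$ can be lowered in Theorem \ref{theo:out}; Theorem \ref{theo:extensions} shows that it cannot be lowered for twisted conjugacy.

\bigskip

Section \ref{sec:prelim} introduces the conjugacy invariant and the graph which computes it. Section \ref{sec:machines} encodes counter machines in finite extensions of GBS groups, and Section \ref{sec:conj} deduces Theorems \ref{theo:out} and \ref{theo:aut}. Theorem \ref{theo:fix} is proved in Section \ref{sec:fix}, which only uses Section \ref{sec:labelled}. The algorithm of Theorem \ref{theo:extensions} is given in Section \ref{sec:algo}.

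\section{Automorphisms and finite extensions of GBS groups}\label{sec:prelim}

All actions on trees are without inversions; we refer to \cite{Serre} for Bass-Serre theory. The origin of an oriented edge $e$ is $o(e)$ and the opposite edge is $\bar e$. Automorphisms are written $\phi,\psi$ and their outer classes $\Phi,\Psi$.

\subsection{Labelled graphs and a conjugacy invariant}\label{sec:labelled}

A \emph{GBS tree} for $G$ is a tree $T$ on which $G$ acts with finite quotient and infinite cyclic vertex and edge stabilizers. It is locally finite. Choose generators $a_v$ and $a_e$ for the vertex and edge groups of the quotient. Then $a_e$ is sent to $a_{o(e)}^{\lambda(e)}$ for a non-zero integer $\lambda(e)$, and we say that $e$ has \emph{labels} $(\lambda(e),\lambda(\bar e))$.

The group $G$ is \emph{elementary} if it is $\Z$, $\Z^2$ or the Klein bottle group. We will use the following facts about non-elementary GBS groups (see \cite{For03,Levitt}).
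\begin{itemize}
 \item A non-trivial element $z$ is elliptic if and only if $\langle z\rangle$ is commensurable with all its conjugates. So ellipticity does not depend on $T$, and it is preserved by isomorphisms.
 \item There is a homomorphism $\Delta:G\to\Q^*$, the \emph{modulus}, such that $gz^mg^{-1}=z^{\Delta(g)m}$ whenever $z$ is elliptic and $m$ is sufficiently divisible. It is trivial on elliptic elements and invariant under $\Aut(G)$.
 \item The centre of $G$ is trivial or infinite cyclic. No line of $T$ is $G$-invariant. If $G$ fixes an end of $T$, then $G\simeq\BS(1,m)$ with $|m|\geq2$.
\end{itemize}

\begin{theo}[Forester \cite{For02}, Levitt \cite{Levitt}]\label{theo:rigid}
Let $G$ be a non-elementary GBS group given by a labelled graph in which no label is $\pm1$ and no label divides another label at the same vertex. Then $\Out(G)$ has a finitely generated abelian subgroup of finite index.
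\end{theo}

Let $K$ be a subgroup of a non-elementary GBS group $G$, and let $Y\subset T$ be a non-empty $K$-invariant subtree. The quotient of $K$ by the subgroup generated by its elliptic elements is the free group $\pi_1(K\backslash Y)$.

\begin{defi}
We denote the rank of this free group by $\beta(K)\in\N\cup\{\infty\}$. For $\Phi\in\Out(G)$ we set
\[
 \beta(\Phi)=\sup_{\phi\in\Phi}\beta(\Fix(\phi)).
\]
\end{defi}

\begin{lem}\label{lem:invariant}
The number $\beta(\Fix(\phi))$ only depends on the conjugacy class of $\phi$ in $\Aut(G)$. The number $\beta(\Phi)$ only depends on the conjugacy class of $\Phi$ in $\Out(G)$.
\end{lem}
\begin{proof}
For $\theta\in\Aut(G)$ we have $\Fix(\theta\phi\theta^{-1})=\theta(\Fix(\phi))$, and $\theta$ preserves ellipticity. Moreover $\theta\phi\theta^{-1}$ ranges over a whole outer class when $\phi$ does.
\end{proof}

\subsection{The configuration graph}\label{sec:config}

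Let $E$ be the fundamental group of a finite graph of groups $\Gamma$, with vertex groups $E_v$, edge groups $E_e=E_{\bar e}$ and monomorphisms $i_e:E_e\to E_{o(e)}$. Let $T$ be its Bass-Serre tree. Let $\chi:E\to\Z/n$ be a surjective homomorphism whose kernel $G$ meets every vertex and edge group in an infinite cyclic group. Then $T$ is a GBS tree for $G$, and we assume that $G$ is non-elementary. An element $g\in E$ has \emph{degree one} if $\chi(g)=1$.

\begin{defi}
The vertices of the \emph{configuration graph} $\C$ are the pairs $(v,[y])$, where $v$ is a vertex of $\Gamma$ and $[y]$ is an $E_v$-conjugacy class of degree one elements of $E_v$. Its edges are the pairs $(e,[z])$, where $[z]$ is an $E_e$-conjugacy class of degree one elements of $E_e$. The edge $(e,[z])$ joins $(o(e),[i_e(z)])$ to $(o(\bar e),[i_{\bar e}(z)])$.
\end{defi}

We write $T^g$ for the subtree fixed by $g$, and $C_G(g)$ for the centralizer of $g$ in $G$. The quotients $C_G(g)\backslash T^g$ also appear in \cite{JL}.

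\begin{lem}\label{lem:config}
Let $y\in E_v$ and $y'\in E_{v'}$ have degree one.
\begin{enumerate}[label=(\roman*)]
 \item The vertices $(v,[y])$ and $(v',[y'])$ lie in the same component of $\C$ if and only if $y$ and $y'$ are conjugate in $E$. In that case they are conjugate by an element of $G$.
 \item The component of $(v,[y])$ is isomorphic to $C_G(y)\backslash T^y$. Its first Betti number is $\beta(C_G(y))$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X$ be the disjoint union of the trees $T^g\times\{g\}$, where $g$ ranges over the elliptic elements of degree one. The group $E$ acts on $X$ by $h(x,g)=(hx,hgh^{-1})$. An orbit of cells of $X$ is the same as a cell of $\Gamma$ together with a conjugacy class of degree one elements in its group. Hence $E\backslash X=\C$.

The components of $X$ are the trees $T^g\times\{g\}$, and $E$ permutes them by conjugating $g$. So the components of $\C$ correspond to conjugacy classes, and that of $y$ is $C_E(y)\backslash T^y$. Finally $E=G\langle y\rangle$ since $y$ has degree one. Thus conjugators can be chosen in $G$, and $C_E(y)=C_G(y)\langle y\rangle$, where $y$ acts trivially on $T^y$.
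\end{proof}

Fix $\tau\in E$ of degree one, and let $\phi$ be the automorphism $z\mapsto\tau z\tau^{-1}$ of $G$. For $u,z\in G$ we have
\begin{equation}\label{eq:twisted}
 z(u\tau)z^{-1}=\big(zu\phi(z)^{-1}\big)\tau .
\end{equation}
So $u,w\in G$ are twisted conjugate for $\phi$ if and only if $u\tau$ and $w\tau$ are conjugate in $E$.

\begin{cor}\label{cor:betti}
Let $B$ be the supremum of the first Betti numbers of the components of $\C$. If $B\geq1$, then $\beta(\Phi)=B$.
\end{cor}
\begin{proof}
The automorphisms in $\Phi$ are the conjugations by elements $g$ of degree one, and the corresponding fixed subgroup is $C_G(g)$. If $g$ is loxodromic, then $C_G(g)$ preserves its axis, so $\beta(C_G(g))\leq1$. If $g$ is elliptic, it is conjugate by an element of $G$ into a vertex group, and Lemma \ref{lem:config} applies.
\end{proof}

\section{Counter machines and conjugacy in finite extensions}\label{sec:machines}

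In this section we construct a finite extension of a GBS group whose configuration graph contains the computations of a given machine. Fix distinct primes $p,q$ and set $n=pq$.

\subsection{Two-counter machines}

A \emph{two-counter machine} has a finite set of states, including an initial state $v_0$ and a halting state $v_\infty$. It has two counters with values in $\N$, which we name $p$ and $q$. Each state $v\neq v_\infty$ carries exactly one instruction, of one of the following forms, where $\pi\in\{p,q\}$:
\begin{itemize}
 \item \emph{increment}: add $1$ to the counter $\pi$ and go to $v'$;
 \item \emph{test}: if the counter $\pi$ is zero, go to $v'$; otherwise subtract $1$ from it and go to $v''$.
\end{itemize}
A \emph{configuration} is a triple $(v,i,j)$, where $i$ and $j$ are the values of the counters $p$ and $q$.

\begin{theo}[Minsky \cite{Minsky}]
For every recursively enumerable set $S\subset\N$, there are a two-counter machine and a computable function $\iota:\N\to\N$ such that the machine halts from $(v_0,\iota(k),0)$ if and only if $k\in S$.
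\end{theo}

We fix a non-empty such set $S$ and a machine for it, and we make three normalizations.
\begin{itemize}
 \item A computation from $(v_0,\iota(k),0)$ which halts does so in $(v_\infty,0,0)$. It suffices to append instructions which empty the counters.
 \item No instruction leads from a state to itself. Such a jump can be routed through two new states, which increment a counter and then decrement it.
 \item Every state can be reached from $v_0$ by following arrows of the program. The other states can be discarded.
\end{itemize}

\subsection{The group associated to a machine}

The graph of groups $\Gamma$ has one vertex for each state, and one more vertex $v_+$. Every vertex group is
\[
 E_v=\langle a_v\rangle\times\langle\tau_v\rangle\simeq\Z\times\Z/n .
\]
Set $\chi(a_v)=0$ and $\chi(\tau_v)=1$. The degree one elements of $E_v$ are the elements
\[
 [x]_v:=\tau_va_v^x,\qquad x\in\Z .
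\]
As $E_v$ is abelian, these are also the vertices of $\C$ above $v$. We use two kinds of edges from a vertex $v$ to a vertex $v'$.
\begin{itemize}
 \item A \emph{multiplication edge} of type $(\lambda,\mu)$, with $\lambda,\mu\geq 1$, identifies $\langle\tau_v,a_v^\lambda\rangle$ with $\langle\tau_{v'},a_{v'}^\mu\rangle$ by $\tau_v\mapsto\tau_{v'}$ and $a_v^\lambda\mapsto a_{v'}^\mu$. In $\C$ it gives an edge from $[\lambda y]_v$ to $[\mu y]_{v'}$ for each $y\in\Z$.
 \item A \emph{congruence edge} of type $(m,\rho)$, where $m\geq1$ divides $n\rho$, identifies the subgroup
 \[
  \{\tau_v^ia_v^x : x\equiv i\rho \bmod m\}
 \]
 with the corresponding subgroup of $E_{v'}$, by $\tau_v^ia_v^x\mapsto\tau_{v'}^ia_{v'}^x$. The condition on $m$ ensures that $i\rho \bmod m$ only depends on $i \bmod n$. In $\C$ this gives an edge from $[x]_v$ to $[x]_{v'}$ for each $x\equiv\rho \bmod m$.
\end{itemize}

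Each edge of $\Gamma$ is given its own \emph{weight} $\ell$, a positive integer congruent to $1$ modulo $n$. The weights will all be $1$, except in the proof of Theorem \ref{theo:aut}. The edges of $\Gamma$ are the following.
\begin{enumerate}[label=(\alph*)]
 \item For an increment of $\pi$ at the state $v$: a multiplication edge of type $(\ell,\ell\pi)$ from $v$ to $v'$.
 \item For a test of $\pi$ at the state $v$: a multiplication edge of type $(\ell\pi,\ell)$ from $v$ to $v''$ and, for each $\rho\in\{1,\dots,\pi-1\}$, a congruence edge of type $(\ell\pi,\ell\rho)$ from $v$ to $v'$.
 \item Three multiplication edges, each of type $(\ell,\ell)$, from $v_\infty$ to $v_+$.
\end{enumerate}
The graph $\Gamma$ is connected and has no loops. Let $E$ be its fundamental group with respect to a maximal subtree. All identifications preserve $\chi$, so $\chi$ extends to $E$ with value $0$ on the stable letters.

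Every vertex and edge group maps onto $\Z/n$. Hence $G=\ker\chi$ is a GBS group whose labelled graph has the same underlying graph as $\Gamma$. Its vertex groups are the $\langle a_v\rangle$. A multiplication edge of type $(\lambda,\mu)$ has labels $(\lambda,\mu)$, and a congruence edge of type $(m,\rho)$ has labels $(m,m)$. The edges (c) give $\beta(G)\geq2$, so $G$ is non-elementary.

Let $L$ be the product of the weights, and let $\nu_p,\nu_q$ be the $p$-adic and $q$-adic valuations. Define
\[
 g_k=\big[Lp^{\iota(k)}\big]_{v_0}\quad(k\in\N),\qquad g_\infty=[L]_{v_\infty}.
\]

\begin{prop}\label{prop:machine}
The configuration graph $\C$ has the following properties.
\begin{enumerate}[label=(\roman*)]
 \item Every component has first Betti number at most $2$. If $[x]_v$ and $[x']_{v'}$ are in the same component, then $x'=p^iq^jx$ for some $i,j\in\Z$.
 \item Let $v$ be a state and let $x$ be a non-zero multiple of $L$. If the machine halts from $(v,\nu_p(x),\nu_q(x))$, then the component of $[x]_v$ has first Betti number $2$. Otherwise its first Betti number is at most $1$.
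 \item The elements $g_k$ and $g_\infty$ are conjugate in $E$ if and only if $k\in S$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\C_0\subset\C$ be the subgraph lying above the states and the edges (a) and (b), oriented as in their definition. We list the edges of $\C_0$ leaving $[x]_v$.

If $v$ increments $\pi$, the only possible edge goes to $[\pi x]_{v'}$. If $v$ tests $\pi$ and $\pi$ divides $x$, the only possible edge is given by the multiplication edge, and goes to $[x/\pi]_{v''}$. If $v$ tests $\pi$ and $\pi$ does not divide $x$, the only possible edge is given by the congruence edge with $\rho\equiv x \bmod\pi$, and goes to $[x]_{v'}$. Here we use that the weights are congruent to $1$ modulo $\pi$. In each case the edge exists exactly when its weight divides $x$. No edge of $\C_0$ leaves a vertex above $v_\infty$.

So every vertex of $\C_0$ has at most one outgoing edge. If $x$ is a non-zero multiple of $L$, the forward path from $[x]_v$ follows the computation from $(v,\nu_p(x),\nu_q(x))$ step by step.

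The relation ``the forward paths meet'' is an equivalence relation on the vertices of $\C_0$, and it holds for adjacent vertices. Hence it holds for any two vertices of a component. In particular a component contains at most one vertex above $v_\infty$, and then all its forward paths end there. A finite connected subgraph of $\C_0$ with $m$ vertices has at most $m$ edges, and at most $m-1$ if it contains a vertex above $v_\infty$. So a component of $\C_0$ has first Betti number at most $1$, and it is a tree if it contains a vertex above $v_\infty$.

The graph $\C$ is obtained from $\C_0$ by adding the vertices $[x]_{v_+}$ and joining $[x]_{v_+}$ to $[x]_{v_\infty}$ by at most three edges. There are exactly three when $L$ divides $x$. This proves (i) and (ii).

If $k\in S$, the forward path from $g_k$ ends at $g_\infty$. If $k\notin S$, the component of $g_k$ has no vertex above $v_\infty$. Now (iii) follows from Lemma \ref{lem:config}.
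\end{proof}

\begin{cor}\label{cor:Q}
Let $Q$ be a finite group containing an element whose order is not a prime power. Then some extension of a GBS group by $Q$ has unsolvable conjugacy problem.
\end{cor}
\begin{proof}
There are distinct primes $p,q$ such that $Q$ contains a copy of $\Z/pq$. Construct $E$ as above, with $S$ non-recursive. By Proposition \ref{prop:machine} (iii), its conjugacy problem is unsolvable. Let $a=a_{v_0}$ and
\[
 \hat E=E*_{\langle a\rangle}\big(\langle a\rangle\times Q\big).
\]
The map $\chi:E\to\Z/pq\subset Q$ and the projection $\langle a\rangle\times Q\to Q$ define a surjection $\hat E\to Q$. The group $\hat E$ splits as $\Gamma$ with one more edge, and the kernel meets every vertex and edge group in an infinite cyclic group. So the kernel is a GBS group.

Killing the factor $Q$ gives a retraction $\hat E\to E$. Hence two elements of $E$ are conjugate in $\hat E$ if and only if they are conjugate in $E$.
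\end{proof}

\section{Conjugacy of automorphisms}\label{sec:conj}

From now on $p=2$ and $q=3$.

\subsection{Outer automorphisms of order 6}

Taking $S$ non-recursive in the next statement gives Theorem \ref{theo:out}, as well as the last assertion of Theorem \ref{theo:extensions}.

\begin{theo}\label{theo:precise}
Let $S\subset\N$ be a non-empty recursively enumerable set. For every sufficiently large $r$, there are automorphisms $\phi_k$ of $G_r$ and elements $u_k\in G_r$, indexed by $k\in\N\cup\{\infty\}$ and computable from $k$, with the following properties.
\begin{enumerate}[label=(\roman*)]
 \item Each $\phi_k$ has order $6$, and so does its outer class $\Phi_k$.
 \item If $k\in S$, then $\phi_k$ and $\phi_\infty$ are conjugate in $\Aut(G_r)$.
 \item If $k\in\N\setminus S$, then $\Phi_k$ and $\Phi_\infty$ are not conjugate in $\Out(G_r)$.
 \item For $k\in\N$, the elements $u_k$ and $u_\infty$ are twisted conjugate for $\phi_\infty$ if and only if $k\in S$.
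\end{enumerate}
\end{theo}

The following lemma lets us recognize $G_r$.

\begin{lem}\label{lem:absorb}
Consider a finite connected labelled graph with first Betti number $r+2$, in which every label has the form $2^i3^j$. Suppose that every vertex carries a loop with labels $(1,2)$ and a loop with labels $(1,3)$. Then its fundamental group is isomorphic to $G_r$.
\end{lem}
\begin{proof}
Choose such a pair of loops $s_v,t_v$ at each vertex $v$, so that $s_va_vs_v^{-1}=a_v^2$ and $t_va_vt_v^{-1}=a_v^3$. The element $s_v^it_v^j$ conjugates $a_v$ to $a_v^{2^i3^j}$. So an end of any other edge at $v$ can be slid along $s_v$ and $t_v$ until its label is $1$. This does not change the fundamental group.

After these slides, all edges except the chosen loops have labels $(1,1)$. Collapse a maximal subtree. We get one vertex and $r+2$ loops, with labels $(1,1)$, $(1,2)$ or $(1,3)$. Keep one pair $s_v,t_v$ and slide the other loops along it as before. The result is the labelled graph of $G_r$.
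\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:precise}]
Start from the graph of groups $\Gamma$ of Section \ref{sec:machines}, with all weights equal to $1$. Write $\tau=\tau_{v_0}$. We add loops to $\Gamma$, and extend $\chi$ by $0$ on their stable letters.

At every vertex $v$, add two loops with edge group $\langle a_v\rangle$ and relations
\[
 s_va_vs_v^{-1}=a_v^2,\qquad t_va_vt_v^{-1}=a_v^3 .
\]
At $v_0$, add $m_2$ loops whose stable letters centralize the edge group $\langle a_{v_0},\tau^2\rangle$, and $m_3$ loops whose stable letters centralize the edge group $\langle a_{v_0},\tau^3\rangle$. The integers $m_2,m_3\geq0$ will be chosen below. Let $E^+$ be the resulting group. None of the new edge groups contains an element of degree one, so the configuration graph is still $\C$.

For $k\in\N\cup\{\infty\}$, define
\[
 E^{(k)}=\langle E^+,y_1,y_2\mid y_1g_ky_1^{-1}=g_k,\ y_2g_ky_2^{-1}=g_k\rangle .
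\]
This amounts to adding two more loops, with edge group $\langle g_k\rangle$. Let $G^{(k)}$ be the kernel of $\chi:E^{(k)}\to\Z/6$, and let $\psi_k$ be the automorphism of $G^{(k)}$ given by conjugation by $\tau$.

\medskip

\emph{The kernel does not depend on $k$.} We describe the labelled graph of $G^{(k)}$. Each vertex group maps onto $\Z/6$, so each vertex $v$ has a single lift, with group $\langle a_v\rangle$. An edge has as many lifts as the index in $\Z/6$ of the image of its group. These lifts are translates of one of them by powers of some $\tau_v$. Since the vertex groups of $E^{(k)}$ are abelian, they all have the same labels. We obtain:
\begin{itemize}
 \item one lift of each edge of $\Gamma$, with labels in $\{1,2,3\}$;
 \item six lifts of each $s_v$ and of each $t_v$, with labels $(1,2)$ and $(1,3)$;
 \item $2m_2+3m_3$ loops with labels $(1,1)$;
 \item one lift of each of $y_1,y_2$, with labels $(6x,6x)$, where $x=2^{\iota(k)}$ if $k\in\N$ and $x=1$ if $k=\infty$.
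\end{itemize}
By Lemma \ref{lem:absorb}, $G^{(k)}$ is isomorphic to $G_r$ with $r=r_1+2m_2+3m_3$, where $r_1$ only depends on the machine. Every $r\geq r_1+2$ is obtained for suitable $m_2,m_3$, which we now fix.

A presentation of $G^{(k)}$ is computable from $k$. So is an isomorphism $\theta_k:G^{(k)}\to G_r$, by carrying out the slides or by enumerating Tietze transformations. Set
\[
 \phi_k=\theta_k\psi_k\theta_k^{-1},\qquad u_k=\theta_\infty(g_k\tau^{-1}).
\]

\medskip

\emph{Proof of (i).} We have $\psi_k^6=1$ because $\tau^6=1$. The element $\tau$ permutes the six lifts of the loop $s_{v_0}$ cyclically. So $\psi_k$ acts with order $6$ on the first homology of the labelled graph, which is a quotient of the abelianization of $G^{(k)}$. Inner automorphisms act trivially there, so the outer class has order $6$ too.

\medskip

\emph{Proof of (ii).} If $k\in S$, Proposition \ref{prop:machine} gives $z\in E^+$ with $g_k=zg_\infty z^{-1}$. The identity of $E^+$ extends to an isomorphism $E^{(k)}\to E^{(\infty)}$ sending $y_i$ to $zy_iz^{-1}$. It preserves $\chi$ and fixes $\tau$. Its restriction $G^{(k)}\to G^{(\infty)}$ therefore conjugates $\psi_k$ to $\psi_\infty$.

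\medskip

\emph{Proof of (iii).} Write $g_k=[x]_v$. The degree one elements of $\langle g_k\rangle$ are the $g_k^j=[jx]_v$ with $j\equiv1 \bmod 6$. So the configuration graph of $E^{(k)}$ is obtained from $\C$ by adding two loops at each of these vertices. The integers $j$ are prime to $6$ and $x\neq0$. By Proposition \ref{prop:machine} (i), these vertices lie in pairwise distinct components of $\C$.

For $k=\infty$, the component of $g_\infty$ in $\C$ has first Betti number $2$, which becomes $4$ once the loops are added.

Now let $k\in\N\setminus S$. Each vertex $[jx]_{v_0}$ corresponds to the configuration $(v_0,\iota(k),0)$, from which the machine does not halt. Its component in $\C$ has first Betti number at most $1$, which becomes at most $3$. The other components are unchanged and have first Betti number at most $2$. By Corollary \ref{cor:betti},
\[
 \beta(\Phi_k)\leq3<4=\beta(\Phi_\infty).
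\]
We conclude by Lemma \ref{lem:invariant}.

\medskip

\emph{Proof of (iv).} By \eqref{eq:twisted}, $u_k$ and $u_\infty$ are twisted conjugate if and only if $g_k$ and $g_\infty$ are conjugate in $E^{(\infty)}$. Adding loops to $\C$ does not change which vertices are connected. By Lemma \ref{lem:config} and Proposition \ref{prop:machine} (iii), this happens if and only if $k\in S$.
\end{proof}

\begin{rema}
Each $\phi_k$ is represented by an isometry of a GBS tree. Every loxodromic conjugacy class is periodic, and the pseudo-periodic subgroup of $\phi_k$ in the sense of \cite{Papin} is the whole group. The undecidability comes entirely from the arithmetic of the vertex groups.
\end{rema}

\subsection{A finitely presented automorphism group}

\begin{proof}[Proof of Theorem \ref{theo:aut}]
Apply the construction of Section \ref{sec:machines} to a non-recursive set $S$. As weights, take pairwise distinct primes congruent to $1$ modulo $6$. Let $H=\ker\chi$.

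Both labels of an edge belong to $\{\ell,2\ell,3\ell\}$, where $\ell$ is its weight. Since $\Gamma$ has no loops, no label divides another label at the same vertex. By Theorem \ref{theo:rigid}, $\Out(H)$ is finitely presented. So is $\Inn(H)$, since $H$ is finitely presented and its centre is cyclic. Hence $\Aut(H)$ is finitely presented. Its word problem is solvable, because one can evaluate an automorphism on the generators of $H$ and use the word problem in $H$.

For $g\in E$, let $\gamma_g\in\Aut(H)$ be the conjugation by $g$. We have
\[
 \gamma_{g_k}=\gamma_{\tau_{v_0}}\,\gamma_{a_{v_0}}^{\,L2^{\iota(k)}},
\]
so a word representing $\gamma_{g_k}$ is computable from $k$. If $k\in S$, then $\gamma_{g_k}$ is conjugate to $\gamma_{g_\infty}$ by Proposition \ref{prop:machine} (iii). If $k\notin S$, then Lemma \ref{lem:config} (ii) and Proposition \ref{prop:machine} (ii) give
\[
 \beta(\Fix(\gamma_{g_k}))\leq1<2=\beta(\Fix(\gamma_{g_\infty})).
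\]
By Lemma \ref{lem:invariant} the two automorphisms are not conjugate.
\end{proof}

\section{Finite generation of fixed subgroups}\label{sec:fix}

The aim of this section is Theorem \ref{theo:fix}, which is the combination of Propositions \ref{prop:fg} and \ref{prop:nfg}. Let $G$ be a non-elementary GBS group with a minimal GBS tree $T$. Fix a vertex $o$ of $T$ and a generator $a$ of its stabilizer.

A \emph{cocycle} is a map $\delta:G\to\Q$ such that $\delta(gh)=\delta(g)+\Delta(g)\delta(h)$. Equivalently, the maps $\xi\mapsto\Delta(g)\xi+\delta(g)$ define an action of $G$ on $\Q$. A cocycle which vanishes on elliptic elements factors through the free group $\pi_1(G\backslash T)$, of rank $\beta(G)$.

For an elliptic element $z$, let $c(z)$ be the rational number such that $z^m=a^{mc(z)}$ for sufficiently divisible $m$. It is non-zero if $z\neq1$, and $c(gzg^{-1})=\Delta(g)c(z)$. Let each element $z$ of a vertex group act on $\Q$ as the translation by $c(z)$, and each stable letter $t$ as the multiplication by $\Delta(t)$. This respects the defining relations of $G$, so $c$ extends to a cocycle on $G$.

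For $\phi\in\Aut(G)$, set $\mu(\phi)=c(\phi(a))$. Then $c(\phi(z))=\mu(\phi)c(z)$ for every elliptic element $z$.

\begin{prop}\label{prop:fg}
Let $\phi\in\Aut(G)$. The group $\Fix(\phi)$ is finitely generated in each of the following cases:
\begin{enumerate}[label=(\roman*)]
 \item $\mu(\phi)\neq1$;
 \item $\beta(G)=0$;
 \item $\beta(G)=1$ and $\Delta(G)$ is not generated by an integer other than $-1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K=\Fix(\phi)$. In cases (ii) and (iii), the group $\Delta(G)$ is either contained in $\{\pm1\}$ or generated by a fraction $u/w$ with $u,w$ coprime and $|u|,|w|\geq2$. Therefore, in these two cases:
\begin{itemize}
 \item[$(*)$] for every $\xi\in\Q$, the set $\xi\Delta(G)$ contains only finitely many integers.
\end{itemize}

Suppose first that all elements of $K$ are elliptic. In case (i), $K$ is trivial. In the other cases, we may assume that $K$ contains some $z\neq1$. Finitely generated subgroups of $K$ fix a vertex, so $c$ is an injective homomorphism on $K$. For $y\in K$, the group $\langle y,z\rangle$ is conjugate into some $\langle a_v\rangle$. If this conjugation sends $z$ to $a_v^m$, then $c(y)\in\frac{c(z)}m\Z$ and $m\in\frac{c(z)}{c(a_v)}\Delta(G)$. By $(*)$ there are finitely many possible $m$, so $K$ is cyclic.

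\medskip

Suppose now that $K$ contains a loxodromic element. Its minimal subtree $T_K$ is the union of the axes of its loxodromic elements. Stabilizers in $K$ are cyclic, so it suffices to show that $K\backslash T_K$ is finite. This is clear if $T_K$ is a line. Otherwise every axis in $T_K$ contains a branch point of $T_K$, hence contains branch points periodically. Since $T$ is locally finite, it then suffices to show that there are finitely many $K$-orbits of branch points.

As $\phi$ preserves ellipticity, there is a map $f:T\to T$ with $f(gx)=\phi(g)f(x)$ which is linear on edges. It is Lipschitz, and a similar map for $\phi^{-1}$ is a coarse inverse, so $f$ is a quasi-isometry. It commutes with $K$, so it fixes both ends of every axis in $T_K$. A branch point $x$ of $T_K$ is the centre of three such ends. Hence $d(x,f(x))$ is bounded independently of $x$.

Fix a vertex $o'$ of $T$, and consider the branch points in its $G$-orbit. For each $h\in G$ such that $ho'$ is a branch point, set
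\[
 \kappa(h)=h^{-1}\phi(h).
\]
If $\kappa(h)=\kappa(h')$, then $h'h^{-1}\in K$. So it is enough to choose one $h$ for each branch point in such a way that $\kappa(h)$ takes finitely many values.

The distance $d(o',\kappa(h)f(o'))=d(ho',f(ho'))$ is bounded. By local finiteness, the elements $\kappa(h)$ lie in finitely many cosets $g\langle a\rangle$. On such a coset we have $c(ga^j)=c(g)+\Delta(g)j$. Hence $c$ is injective on each coset, and there is an integer $D\geq1$ such that all the numbers
\begin{equation}\label{eq:kappa}
 c(\kappa(h))=\Delta(h)^{-1}\big(c(\phi(h))-c(h)\big)
\end{equation}
belong to $\frac1D\Z$. It remains to arrange that they take finitely many values.

Suppose $\mu(\phi)\neq1$. Let $z$ generate the stabilizer of $o'$. By \eqref{eq:kappa}, replacing $h$ by $hz^j$ adds $j(\mu(\phi)-1)c(z)$ to $c(\kappa(h))$. So we can choose each $h$ with $c(\kappa(h))$ in a fixed bounded interval, and we are done.

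Suppose $\mu(\phi)=1$. Then $\delta=c\circ\phi-c$ is a cocycle which vanishes on elliptic elements. In case (ii) it is zero, and so is $c(\kappa(h))$. In case (iii) it factors through an infinite cyclic group, whose generator $t$ satisfies $\Delta(t)\neq1$. Let $\xi=\delta(t)/(\Delta(t)-1)$. The cocycles $\delta$ and $\xi(\Delta-1)$ agree on $t$, so they are equal. Thus
\[
 c(\kappa(h))=\xi-\xi\Delta(h)^{-1}.
\]
These numbers lie in $\frac1D\Z$, so by $(*)$ there are finitely many of them.
\end{proof}

For trees with no label $\pm1$, the converse is in \cite{JL}. We prove it in general.

\begin{prop}\label{prop:nfg}
Suppose that $\beta(G)\geq2$, or that $\beta(G)=1$ and $\Delta(G)$ is generated by an integer other than $-1$. Then some automorphism of $G$ has a fixed subgroup which is not finitely generated.
\end{prop}
\begin{proof}
Suppose first that $\Delta(g)=m$ is an integer with $|m|\geq2$ for some $g\in G$. Choose $N\geq1$ with $ga^Ng^{-1}=a^{mN}$. The fixed subgroup of the conjugation by $a^N$ is the centralizer of $a^N$. It lies in $\ker\Delta$, so $c$ is a homomorphism on it. It contains the roots $g^{-j}a^Ng^j$ of $a^N$ for $j\geq0$, on which $c$ takes the values $N/m^j$. So it is not finitely generated.

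\medskip

We may now assume that there is no such $g$. Then $G$ fixes no end of $T$, and either $\beta(G)\geq2$, or $\beta(G)=1$ and $\Delta$ is trivial. Consider the presentation of $G$ given by a maximal subtree of $G\backslash T$. If some stable letter has modulus $1$, call it $t$ and set $z=t$. Otherwise take two stable letters $t,t'$ and set $z=tt't^{-1}t'^{-1}$. In both cases $\Delta(z)=1$.

Let $b$ generate the edge group of $t$, seen in the vertex group for which $tbt^{-1}$ appears in the defining relation. For $M\geq1$, let $\psi_M$ be the Dehn twist which sends $t$ to $tb^M$ and fixes the other generators. Comparing values on the generators, we get $c\circ\psi_M-c=M\delta$, where the cocycle $\delta$ vanishes on all generators except $t$ and $\delta(t)=\Delta(t)c(b)\neq0$. In particular $\delta$ vanishes on elliptic elements and on $\Fix(\psi_M)$. Moreover $\delta(z)$ equals $\delta(t)$ or $(1-\Delta(t'))\delta(t)$, so it is non-zero and $z$ is loxodromic.

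Since $G$ fixes no end and preserves no line, some conjugate $w$ of $z$ has an axis with no end in common with the axis of $z$. The commutator $y$ of large powers of $z$ and $w$ is loxodromic.

For a given $h\in G$, the element $\psi_M(h)$ is obtained by inserting powers $b^{\pm M}$ in a word for $h$. When $M$ is sufficiently divisible, they can all be moved to the left, where they become powers of $a$. Then $\psi_M(h)=a^{M\delta(h)}h$. Choose $M$ such that this holds for $z$ and $w$, and such that $a^{M\delta(z)}$ and $a^{M\delta(w)}$ commute with both $z$ and $w$. This is possible since $\Delta(z)=\Delta(w)=1$. Then $K=\Fix(\psi_M)$ contains the commutator subgroup of $\langle z,w\rangle$, and in particular all the elements $z^iyz^{-i}$.

Let $x$ be a vertex on the axis of $y$. All the vertices $z^ix$ lie in $T_K$. If $kz^ix=z^jx$ with $k\in K$, then $z^{-j}kz^i$ is elliptic, so
\[
 0=\delta(z^{-j}kz^i)=(\Delta(k)i-j)\,\delta(z).
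\]
Hence $j\in i\Delta(G)$. The group $\Delta(G)$ is finitely generated, so the positive integers meet infinitely many of its cosets in $\Q^*$. Therefore $K\backslash T_K$ is infinite, and $K$ is not finitely generated.
\end{proof}

\section{Algorithm}\label{sec:algo}

In this section we complete the proof of Theorem \ref{theo:extensions}. We use two known results.

\begin{theo}[Mosher, Sageev, Whyte {\cite[Theorem 2]{MSW}}]\label{theo:MSW}
A finitely generated group which is quasi-isometric to a non-elementary GBS group is the fundamental group of a finite graph of two-ended groups.
\end{theo}

A \emph{vector addition system with states and one zero test} has finitely many states, finitely many counters with values in $\N$, and finitely many transitions. A transition changes the state and adds a fixed integer vector to the counters, provided they stay non-negative. Some transitions require in addition that the first counter be zero.

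\begin{theo}[Reinhardt \cite{Reinhardt}, Bonnet \cite{Bonnet}]\label{theo:VASS}
There is an algorithm which takes such a system and two configurations, and decides whether the second can be reached from the first.
\end{theo}

Let $E$ be the fundamental group of a finite graph of two-ended groups, with Bass-Serre tree $T$. Let $G$ be a normal subgroup of finite index which is a non-elementary GBS group. As $G$ is torsion-free, it meets the group of each vertex or edge $\sigma$ in an infinite cyclic group $\langle a_\sigma\rangle$.

Membership in a subgroup of a two-ended group is decidable, so reduced forms in $E$ can be computed. As in \cite[Section 1.1]{Papin}, one can then solve the word problem, compute the action on $T$, and find an element sending one vertex to another if there is one. One can also decide whether an element is elliptic, and find a fixed vertex or a fundamental segment of its axis. The group $E$ is fixed throughout, so the algorithms may use any finite amount of information about it.

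\begin{lem}\label{lem:lox}
There is an algorithm which decides whether two loxodromic elements $g,h\in E$ are conjugate.
\end{lem}
\begin{proof}
Fix a vertex $x$ on the axis of $g$, and let $a$ generate its stabilizer in $G$. If $zgz^{-1}=h$, we may multiply $z$ on the left by a power of $h$ so that $zx$ lies in a given fundamental segment of the axis of $h$. Then $z$ lies in one of finitely many computable cosets $z_0\langle a\rangle$. So it suffices to decide, for a given $h'\in E$, whether $a^jga^{-j}=h'$ for some $j\in\Z$.

Find $M\geq1$ and $M'\in\Z$ such that $ga^Mg^{-1}=a^{M'}$; they exist because $T$ is locally finite and $G$ is normal. For $j=j_0+Mi$ with $0\leq j_0<M$, we have
\[
 a^jga^{-j}=a^{(M-M')i}\,a^{j_0}ga^{-j_0}.
\]
It remains to test, for each $j_0$, whether $h'(a^{j_0}ga^{-j_0})^{-1}$ belongs to $\langle a^{M-M'}\rangle$. This can be done with reduced forms.
\end{proof}

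\begin{prop}\label{prop:ell}
Suppose that $G$ is the kernel of a surjection $\chi:E\to\Z/n$, where $n=p^d$ with $p$ prime and $d\geq 0$. There is an algorithm which decides whether two elliptic elements of degree one are conjugate.
\end{prop}
\begin{proof}
By Lemma \ref{lem:config}, we must decide whether two given vertices of $\C$ are connected. Only the vertices and edges $\sigma$ whose group $E_\sigma$ maps onto $\Z/n$ contribute to $\C$. For such a $\sigma$, the degree one elements of $E_\sigma$ form a coset $\langle a_\sigma\rangle y$, and $E_\sigma=\langle a_\sigma,y\rangle$. These elements either all invert $a_\sigma$ or all centralize it. The same alternative holds for an edge and for its endpoints, so $\C$ splits into two disjoint subgraphs.

If $y$ inverts $a_\sigma$, then $a_\sigma ya_\sigma^{-1}=a_\sigma^2y$. So there are at most two conjugacy classes of degree one elements in $E_\sigma$. This part of $\C$ is finite, and we can search it.

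If $y$ centralizes $a_\sigma$, then $E_\sigma$ is abelian. To a degree one element $y'$ associate the integer $X$ such that $y'^n=a_\sigma^X$. Multiplying $y'$ by $a_\sigma$ adds $n$ to $X$. So this is a bijection from the degree one elements of $E_\sigma$ onto a residue class $\rho_\sigma+n\Z$. Let $\lambda(e)$ be defined by $i_e(a_e)=a_{o(e)}^{\lambda(e)}$. This part of $\C$ has vertices $(v,X)$ with $X\equiv\rho_v \bmod n$, and edges
\begin{equation}\label{eq:move}
 \big(o(e),\lambda(e)Y\big)\longrightarrow\big(o(\bar e),\lambda(\bar e)Y\big),\qquad Y\equiv\rho_e \bmod n ,
\end{equation}
where $e$ ranges over both orientations of each edge. The vertices with $X=0$ span a finite union of finite components, so we may assume $X\neq0$.

Let $P$ consist of $p$ and the primes which divide some $\lambda(e)$. Write
\[
 X=\varepsilon\,w\prod_{\pi\in P}\pi^{k_\pi},
\]
where $\varepsilon=\pm1$, and $w\geq1$ has no prime factor in $P$. The integer $w$ is constant on components, so we may assume that it is the same for the two given vertices. Represent $(v,X)$ by the counters $(k_\pi)_{\pi\in P}$ and by the state $(v,\varepsilon,u)$, where $u$ is the residue of $X/p^{k_p}$ modulo $n$. For fixed $w$, this representation determines $(v,X)$.

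A move \eqref{eq:move} is carried out in three steps, using finitely many auxiliary states.
\begin{itemize}
 \item Divide by $\lambda(e)$. This subtracts a fixed vector from the counters, and is possible exactly when $\lambda(e)$ divides $X$. It multiplies $\varepsilon$ by a fixed sign and $u$ by a fixed unit modulo $n$. The counters and the state now describe $Y$.
 \item Check that $Y\equiv\rho_e \bmod p^d$. This condition depends only on $u$ and on $\min(k_p,d)$. To find $\min(k_p,d)$, decrement $k_p$ until it is zero or has been decremented $d$ times, and then restore it.
 \item Multiply by $\lambda(\bar e)$, which adds a fixed vector to the counters and updates $\varepsilon$ and $u$.
\end{itemize}
The only counter which is tested for zero is $k_p$. So connectedness in $\C$ is a reachability question to which Theorem \ref{theo:VASS} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:extensions}]
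Corollary \ref{cor:Q} shows that (i) implies (ii).

Assume (ii), and let $E$ be an extension of a GBS group $G$ by $Q$. If $G$ is elementary, then $E$ is finitely generated and virtually abelian, and its conjugacy problem is solvable. Otherwise, by Theorem \ref{theo:MSW}, $E$ is the fundamental group of a finite graph of two-ended groups.

Let $g,h\in E$. They are conjugate if and only if $g$ is conjugate by an element of $G$ to one of the elements $zhz^{-1}$, where $z$ ranges over a transversal of $G$ in $E$. So it suffices to decide whether $g$ and $h$ are conjugate by an element of $G$. For this they must have the same image in $Q$. The question is then equivalent to conjugacy in $E'=G\langle g\rangle$.

There are finitely many possibilities for $E'$, and each is again a finite graph of two-ended groups. The quotient $E'/G$ is cyclic of prime power order, and we identify it with $\Z/n$ so that $g$ and $h$ have degree one. If exactly one of them is elliptic, they are not conjugate. If both are loxodromic we apply Lemma \ref{lem:lox}, and if both are elliptic we apply Proposition \ref{prop:ell}. This proves (i).

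Finally, let $\phi$ be an automorphism of $G$ whose order $n$ is a prime power. The group $G\rtimes_\phi\Z/n$ has solvable conjugacy problem by the above, so \eqref{eq:twisted} solves the twisted conjugacy problem for $\phi$. The assertion about $G_r$ is Theorem \ref{theo:precise} (iv).
\end{proof}

\end{document}
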